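\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\title{On the number of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $o_{n,r}$ be the number of oriented matroids of rank $r$ on $n$ labelled elements, and $u_{n,r}$ the number of uniform ones. For fixed $r\ge 3$, both are known to be $2^{\Theta(n^{r-1})}$. We prove that
$$\log_2 u_{n,r}\sim \log_3 o_{n,r}\sim\frac1n\binom nr$$
whenever $r\to\infty$ and $r=o(n)$, no matter how slowly $r$ grows. The estimate for $u_{n,r}$ also holds for the size of the higher Bruhat order $B(n,r-1)$.

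When the rank is unrestricted, our estimates differ by a factor $2$, as do the classical estimates for matroids, and the upper one is the Hoffman bound of the Johnson graph. We show that uniform oriented matroids do not attain it: for large $n$, the binary logarithm of their number lies between $1$ and $1.99$ times $\frac1n\binom{n}{\lfloor n/2\rfloor}$.
\end{abstract}

\maketitle

\section{Introduction}

Knuth~\cite{Knuth74} obtained doubly exponentially many matroids by fixing a large stable set in a Johnson graph and declaring an arbitrary subset of it to be the set of non-bases. The resulting matroids are sparse paving. Write $m_n$ for the number of matroids on $n$ labelled elements, $s_n$ for the number of sparse paving ones, and $\log$ for the binary logarithm. The stable sets of Graham and Sloane~\cite{GS} and the upper bound of Bansal, Pendavingh and van der Pol~\cite{BPP15} give
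\begin{equation}\label{eq:matroids}
\frac1n\binom{n}{\lfloor n/2\rfloor}\le\log s_n\le\log m_n\le\frac{2+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}.
\end{equation}
Mayhew, Newman, Welsh and Whittle~\cite{MNWW} conjectured that $s_n\sim m_n$, and Pendavingh and van der Pol~\cite{PP} proved that $\log s_n\sim\log m_n$. Thus nearly all the information in a typical matroid is carried by one stable set. The right-hand side of~\eqref{eq:matroids} is the Hoffman bound on the size of that set, and one would like to know whether it is attained.

This paper takes up the same questions for oriented matroids, or equivalently for arrangements of pseudospheres. Let $o_{n,r}$ be the number of oriented matroids of rank $r$ on $[n]=\{1,\dots,n\}$, let $u_{n,r}$ count the uniform ones, and let $o_n$ and $u_n$ be the sums over all ranks. For fixed $r\ge3$, the logarithms of $o_{n,r}$ and $u_{n,r}$ have order $n^{r-1}$~\cite[Section 7.4]{BLSWZ}. The leading constant is unknown even for pseudoline arrangements, where $\log u_{n,3}$ lies between $0.27n^2$ and $0.66n^2$ for large $n$~\cite{CDFS,FV}. In higher rank the gaps are wider. For the subclass of signotopes, for instance, Balko~\cite{Balko} bounds the constant between $r^{-4r}$ and $2^{r-2}/(r-1)!$. The entropy argument of~\cite{BPP14} carries upper bounds from rank $3$ to every rank. It gives the right order of magnitude, but inherits a constant factor from rank $3$.

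Our main result determines the constant as the rank grows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $C\le r\le n/2$, both $\log_2u_{n,r}$ and $\log_3o_{n,r}$ lie between
$$\frac1n\binom nr\qquad\text{and}\qquad\frac{1+Cr^{-1/5}}{n-r+1}\binom nr .$$
In particular, $\log_2u_{n,r}\sim\log_3o_{n,r}\sim\frac1n\binom nr$ whenever $r\to\infty$ and $r=o(n)$.
\end{theorem}

So the constant in front of $n^{r-1}$ in $\log u_{n,r}$ is $(1+O(r^{-1/5}))/r!$. The oriented matroids that give the lower bound are sparse paving, and they differ from one another only on a single stable set. In this range, Theorem~\ref{thm:main} therefore contains the oriented version of the theorem of~\cite{PP}, together with the value of the logarithm. By duality it also covers ranks above $n/2$.

For $r$ near $n/2$, the two bounds differ by the same factor $2$ as in~\eqref{eq:matroids}. Our second result shows that, for uniform oriented matroids, the Hoffman bound is not the truth.

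\begin{theorem}\label{thm:total}
Let $N=\binom{n}{\lfloor n/2\rfloor}$. For all sufficiently large $n$,
$$\frac Nn\le\log_2u_n\le1.99\,\frac Nn\qquad\text{and}\qquad\frac Nn\le\log_3o_n\le(2+o(1))\frac Nn .$$
\end{theorem}

The gain comes from a Sylvester--Gallai type statement in high dimension.

\begin{theorem}\label{thm:ordinary}
Let $a_{n,r}$ be the largest number of non-bases in an orientable sparse paving matroid of rank $r$ on $n$ elements. If $r=(\frac12+o(1))n$, then
$$a_{n,r}\le\Big(\frac{16}{17}+o(1)\Big)\frac{1}{n-r+1}\binom nr .$$
\end{theorem}

We do not close the remaining constant factor at linear rank. Nor do we prove the conjecture $s_n\sim m_n$ or improve~\eqref{eq:matroids} for unoriented matroids.

We outline the method. As in~\cite{Knuth92}, we add one element at a time. A new element gives a sign to each vertex of the existing arrangement, and these signs are monotone along every line. Counting the extensions thus resembles Dedekind's problem, for which Kleitman~\cite{Kleitman} showed that the logarithm of the count is asymptotic to the size of a largest antichain. The difficulty is that the lines are long. Applied directly, the Kleitman--Winston procedure~\cite{KW} used in~\cite{BPP15,PP} loses powers of $\log n$, which is fatal for slowly growing $r$. A similar obstacle arises for grids; see~\cite{FRT}. We avoid it by first recording a random sample of rank-$3$ contractions. Such a contraction on $m$ elements costs $O(m^2)$ bits and reveals about $m^3$ signs, with no logarithmic loss. Few signs remain undetermined after that, and the Kleitman--Winston procedure confines the remaining freedom to a set that is almost stable.

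Section~2 collects preliminaries. In Section~3 we prove Theorem~\ref{thm:main}, and apply it to higher Bruhat orders and to the rank of a typical oriented matroid. Section~4 contains the proofs of Theorems~\ref{thm:total} and~\ref{thm:ordinary}, and Section~5 lists open problems.

\section{Preliminaries}

\subsection{Graphs and stable sets}
A set of vertices is \emph{stable} if no two of them are adjacent. We use the Kleitman--Winston procedure in the form of the second stage of the procedure in~\cite{PP}.

\begin{lemma}\label{lem:KW}
Let $\Gamma$ be a graph on $k$ vertices and let $\Delta\ge1$. There is a family of at most $(\e\Delta)^{k/\Delta}$ pairs $(S,A)$ of vertex sets such that each $\Gamma[A]$ has maximum degree less than $\Delta$, and each stable set $I$ satisfies $S\subseteq I\subseteq S\cup A$ for some pair in the family.
\end{lemma}

\begin{proof}
Order the vertices, and start with $S=\emptyset$ and $A=V(\Gamma)$. As long as $\Gamma[A]$ has a vertex of degree at least $\Delta$, consider the first one. If it lies in $I$, add it to $S$ and remove it and its neighbours from $A$. Otherwise remove only that vertex. At the end $|S|\le k/\Delta$. Running the procedure on $S$ instead of $I$ gives the same pair, so $S$ determines $A$. Finally, $\sum_{i\le k/\Delta}\binom ki\le(\e\Delta)^{k/\Delta}$.
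\end{proof}

\subsection{The Johnson graph}
The vertices of $J(n,r)$ are the $r$-subsets of $[n]$, and two of them are adjacent if they share $r-1$ elements. A set of $r-1$ elements lies in at most one member of a stable set. Hence a stable set has at most
$$\frac1r\binom n{r-1}=\frac1{n-r+1}\binom nr$$
members. For $r\le n/2$ this is the Hoffman bound. For $0<r<n$, the stable sets of $J(n,r)$ are exactly the sets of non-bases of the sparse paving matroids of rank $r$ on $[n]$; see~\cite[Section 2.3]{PP}.

\subsection{Oriented matroids}
Call a triple with entries in $\{-1,0,1\}$ \emph{balanced} if it is zero or contains both $1$ and $-1$. A \emph{chirotope} of rank $r$ on $E$ is an alternating map $\chi\colon E^r\to\{-1,0,1\}$ whose support is the set of bases of a matroid, and for which
\begin{equation}\label{eq:GP}
\big(\chi(W,x,y)\chi(W,z,w),\ -\chi(W,x,z)\chi(W,y,w),\ \chi(W,x,w)\chi(W,y,z)\big)\ \text{ is balanced}
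\end{equation}
for all $W\in E^{r-2}$ and $x,y,z,w\in E$~\cite[Theorem 3.6.2]{BLSWZ}. An oriented matroid is a pair $\{\chi,-\chi\}$. It is \emph{uniform} if every $r$-set is a basis. Duality gives $o_{n,r}=o_{n,n-r}$ and $u_{n,r}=u_{n,n-r}$. When a set is used as an argument of $\chi$, it carries an arbitrary fixed order.

We need four standard facts from~\cite{BLSWZ}.
\begin{enumerate}[(O1)]
\item The restriction of $\chi$ to a spanning set is a chirotope. Fixing $k$ of the arguments of $\chi$ gives either the zero map or a chirotope of rank $r-k$.
\item Each chirotope of rank $2$ is given by the signs of the determinants of a family of vectors in $\mathbb R^2$.
\item Let $(b_1,\dots,b_r)$ be a basis and $g$ a new element. For $Y\in E^{r-1}$, let $\hat\chi(Y,g)$ be the first non-zero value among $\chi(Y,b_1),\dots,\chi(Y,b_r)$, or zero if there is none. This extends $\chi$ to a chirotope $\hat\chi$ on $E+g$, the \emph{lexicographic extension}~\cite[Section 7.2]{BLSWZ}. We have $\hat\chi(Y,g)\ne0$ whenever $Y$ is independent.
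\item There are $2^{O(m^2)}$ chirotopes of rank $3$ on $m$ elements~\cite[Section 7.4]{BLSWZ}.
\end{enumerate}
The last fact also follows from Knuth's bound for simple pseudoline arrangements~\cite{Knuth92}. Another $O(m^2)$ bits suffice to record which consecutive crossings on each pseudoline merge, as well as the labels, orientations, loops and parallel elements.

\subsection{The local structure of an extension}\label{sec:local}
Let $\chi$ be a chirotope of rank $d+1$ on a set $E$ of size $n$. An \emph{extension} of $\chi$ is a chirotope $\chi'$ of the same rank on $E+e$ that restricts to $\chi$. We identify it with the map $\sigma(Y)=\chi'(Y,e)$ on $E^d$.

We call the hyperplanes of the underlying matroid of $\chi$ \emph{points}, because they are the vertices of the arrangement. For each point $v$, fix an ordered basis $Y_v$ of $v$ and write $\sigma(v)=\sigma(Y_v)$. If $Y$ is another basis of $v$, then $\chi'(Y,\cdot)$ and $\chi'(Y_v,\cdot)$ describe the same cocircuit. So $\sigma(Y)=\pm\sigma(v)$, with a sign that depends only on $\chi$. Since $\sigma$ vanishes on dependent sets, it is determined by its values on the points.

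A \emph{line} is an independent set $W$ of size $d-1$, and the points \emph{on} $W$ are the hyperplanes that contain it. There are at most
$$L:=\binom n{d-1}$$
lines. We say that a point $v$ \emph{chooses} the $d$ lines contained in $Y_v$. Two points choose at most one common line.

Let $u,v,w$ be distinct points on a line $W$. Apply~\eqref{eq:GP} to $e$ and three elements that span $u,v,w$ together with $W$. This gives signs $\epsilon_u,\epsilon_v,\epsilon_w\in\{-1,1\}$, independent of the extension, such that
\begin{equation}\label{eq:triple}
\big(\epsilon_u\sigma(u),\ \epsilon_v\sigma(v),\ \epsilon_w\sigma(w)\big)\ \text{ is balanced.}
\end{equation}
Conversely, by a theorem of Las Vergnas~\cite[Theorem 7.1.8]{BLSWZ}, any assignment of signs to the points that satisfies all the conditions~\eqref{eq:triple} is an extension.

If $\epsilon_u\sigma(u)=\epsilon_w\sigma(w)$, then~\eqref{eq:triple} leaves only one possibility for $\sigma(v)$. In that case we say that $u$ and $w$ \emph{determine} $v$.

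\begin{lemma}\label{lem:depth}
Fix an extension and a line $W$. One can give each point $v$ on $W$ an integer \emph{depth} $t\ge0$, with each depth used at most three times, so that the following holds. There are two disjoint sets of $t$ other points on $W$ such that any point of the first set and any point of the second determine $v$.
\end{lemma}

\begin{proof}
If $\sigma$ vanishes on all points of $W$, then any two points determine every other. List the points and give the $j$th one depth $\lfloor(j-1)/2\rfloor$.

Otherwise, represent $\chi'(W,\cdot,\cdot)$ by vectors in the plane. The points on $W$ are the parallel classes within $E$, and $e$ is a non-zero vector. At most one point is parallel to $e$, and it gets depth $0$. Rescale the others so that they lie on the same side of $e$, and list them by angle as $v_1,\dots,v_k$. For $i<j<l$, take $(x,y,z,w)=(v_i,v_j,v_l,e)$ in~\eqref{eq:GP}. The first and third entries are then equal, so $v_i$ and $v_l$ determine $v_j$. Give $v_j$ depth $\min(j-1,k-j)$.
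\end{proof}

\begin{lemma}\label{lem:conflict}
Let $\alpha\in\{-1,0,1\}$, and let $B,B'\subseteq\{-1,0,1\}$ each have at least two elements. Then $(\alpha,\beta,\beta')$ is unbalanced for some $\beta\in B$ and $\beta'\in B'$.
\end{lemma}

\begin{proof}
Each of $B,B'$ has an element that is $\ge0$ and an element that is $\le0$. If $\alpha\ne0$, take $\beta,\beta'$ with $\alpha\beta\ge0$ and $\alpha\beta'\ge0$. If $\alpha=0$, take $\beta\ne0$ and then $\beta'$ with $\beta\beta'\ge0$.
\end{proof}

\section{The number of oriented matroids}

\subsection{A lower bound}
The stable set of Graham and Sloane can be oriented. The configuration below is the higher-dimensional form of the one used in the orchard problem; see~\cite{BGS,LS}.

\begin{lemma}\label{lem:lower}
If $2\le r\le n-2$, then $u_{n,r}\ge2^{\binom nr/n}$ and $o_{n,r}\ge3^{\binom nr/n}$.
\end{lemma}

\begin{proof}
For an integer $s$, let $\CC$ be the family of $r$-sets $X\subseteq[n]$ with $s+\sum_{x\in X}x\equiv0\pmod n$. This is a stable set of $J(n,r)$, and we may choose $s$ so that $|\CC|\ge\binom nr/n$. The function
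$$D(x_1,\dots,x_r)=\sin\frac{\pi(s+x_1+\dots+x_r)}n\ \prod_{i<j}\sin\frac{\pi(x_j-x_i)}n$$
is alternating, and among tuples of distinct elements it vanishes exactly on $\CC$.

Fix $W\in[n]^{r-2}$, let $s'$ be $s$ plus the sum of the entries of $W$, and put $\phi(x)=\cos(\pi(s'+2x)/n)$. Then
$$2\sin\frac{\pi(s'+x+y)}n\,\sin\frac{\pi(y-x)}n=\phi(x)-\phi(y).$$
Hence $D(W,x,y)=c\,\gamma_x\gamma_y(\phi(x)-\phi(y))$ for suitable real numbers $c$ and $\gamma_x$. It follows that the three products in~\eqref{eq:GP}, formed with $D$ in place of $\chi$, add up to zero. So the sign of $D$ satisfies~\eqref{eq:GP}.

Now change this sign arbitrarily on $\CC$, keeping the map alternating. It suffices to check~\eqref{eq:GP} when the entries of $W$ and $x,y,z,w$ are all distinct. Sets that occur in different entries of~\eqref{eq:GP} are adjacent in $J(n,r)$, so at most one entry involves a member of $\CC$. If one does, then its product was zero for $D$, and the other two entries are non-zero and opposite. They are unchanged, so the triple stays balanced. The new zero set is stable, so the support is a matroid.

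We obtain $3^{|\CC|}$ chirotopes, of which $2^{|\CC|}$ are uniform. They agree outside $\CC$, so no two are negatives of each other.
\end{proof}

\subsection{A procedure for encoding extensions}
We keep the notation of Section~\ref{sec:local} and assume that $d$ is sufficiently large. All implicit constants are absolute. Put
$$p=d^{-1/5},\qquad\Delta=p^2d,$$
and define $q$ by $(1-q)^{\binom{d-1}3}=1-p$. Note that $q=O(p/d^3)$.

Fix a basis of $\chi$, and use it in (O3) to add an element $g$ both to $\chi$ and to each extension $\chi'$. Then $\hat\chi'$ restricts to $\hat\chi$ on $E+g$. Write $\hat\sigma=\hat\chi'(\cdot,e)$; it agrees with $\sigma$ on $E^d$. The purpose of $g$ is to supply a third point on every line, however degenerate $\chi$ may be.

Let $\VV$ be a random family of $(d-3)$-subsets of $E+g$, in which each subset is included independently with probability $q$. For a line $W$ and $x\in(E+g)\setminus W$, call $(W,x)$ \emph{exposed} if $x\in V\subseteq W+x$ for some $V\in\VV$. This has probability $p$. For a fixed $W$, these events are independent.

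For each point $u$ on $W$, fix $x\in E$ such that $W+x$ spans $u$, and call $u$ \emph{exposed on $W$} if $(W,x)$ is exposed. Call $W$ \emph{anchored} if $(W,g)$ is exposed. Let $\WW$ be the set of anchored lines.

Given $\VV$, an extension $\sigma$ is encoded in three steps.

\begin{enumerate}[1.]
\item \emph{Sample.} Write down the map $\hat\sigma(V,\cdot,\cdot,\cdot)$ for each $V\in\VV$. Call this list the \emph{record} $R$. It gives $\sigma(u)$ for each exposed point $u$, and $\hat\sigma(W,g)$ for each $W\in\WW$.

\item \emph{Infer.} A point is \emph{settled} if, on some line that it chooses, it is determined by two other points that are exposed on that line. Let $U$ be the set of unsettled points. From $\VV$ and $R$ we can read off $U$ and all values of $\sigma$ outside $U$.

\item \emph{Contain.} Let distinct $v,v'\in U$ choose a common anchored line $W$, say $Y_v=W+x$ and $Y_{v'}=W+x'$. Condition~\eqref{eq:GP} for $\hat\chi'$ and $(x,x',g,e)$ says that a triple
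$$\big(\pm\hat\sigma(W,g),\ \pm\sigma(v'),\ \pm\sigma(v)\big)$$
is balanced. The three coefficients are values of $\hat\chi$, so they are known. They are non-zero by (O3) and because $v\ne v'$. Define a graph $\Gamma$ on $U\times\{-1,0,1\}$ by joining $(v,\beta)$ to $(v',\beta')$ whenever the values $\sigma(v)=\beta$ and $\sigma(v')=\beta'$ would violate such a condition. The graph depends only on $\VV$ and $R$, and $\{(v,\sigma(v)):v\in U\}$ is stable in it. Write down a pair $(S,A)$ given by Lemma~\ref{lem:KW} for this stable set.
\end{enumerate}

Call $v\in U$ \emph{free} if none of its three vertices lies in $S$ and at least two lie in $A$. Let $F$ be the set of free points. The data $\VV,R,S,A$ determine $F$ and all values of $\sigma$ outside $F$.

\subsection{Analysis of the procedure}
In the following claims $\sigma$ is fixed, and expectations are over $\VV$.

\begin{claim}\label{cl:record}
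Given $\VV$, the record can be written with $\rho(\VV)$ bits, where $\EE\rho(\VV)=O(p/d)\binom{n+1}{d-1}$.
\end{claim}

\begin{proof}
By (O1) and (O4), each $V\in\VV$ takes $O((n-d+4)^2)$ bits. We have $\EE|\VV|=q\binom{n+1}{d-3}$ and
$$\binom{n+1}{d-3}(n-d+4)(n-d+3)=(d-1)(d-2)\binom{n+1}{d-1}.$$
The claim follows from $qd^2=O(p/d)$.
\end{proof}

\begin{claim}\label{cl:U}
$\EE|U|\le6L/(pd)$.
\end{claim}

\begin{proof}
Let $t(v,W)$ be the depth of $v$ on a line $W$ that it chooses. The point $v$ is settled unless one of the two sets in Lemma~\ref{lem:depth} contains no exposed point. Thus $\Pr(v\in U)\le2(1-p)^{t(v,W)}$. Average this over the $d$ lines chosen by $v$, and sum over $v$. Each depth occurs at most three times on each line, so
$$\EE|U|\le\frac2d\sum_W\sum_{v\text{ on }W}(1-p)^{t(v,W)}\le\frac2d\cdot L\cdot\frac3p.\qedhere$$
\end{proof}

Call a point \emph{deficient} if it chooses fewer than $(1-p)pd$ anchored lines. Let $U_0$ be the set of deficient points in $U$.

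\begin{claim}\label{cl:U0}
$\EE|U_0|=O(pL/d)$.
\end{claim}

\begin{proof}
Each of the $d$ lines chosen by $v$ is anchored with probability $p$. Two of them have $d-2$ common elements, so there are $\binom{d-2}2$ sets $V$ that would anchor both. The covariance of the two events is therefore at most $q\binom{d-2}2=O(p/d)$. Hence the number of anchored lines chosen by $v$ has mean $pd$ and variance $O(pd)$. By Chebyshev's inequality, $v$ is deficient with probability $O(pd)/(p^2d)^2=O(p^2)$.

Whether $v$ is deficient depends only on the members of $\VV$ that contain $g$. Whether $v\in U$ depends only on the other members. So the two events are independent, and Claim~\ref{cl:U} finishes the proof.
\end{proof}

\begin{claim}\label{cl:F}
$\displaystyle|F|\le\frac{|\WW|}{(1-4p)pd}+|U_0|$.
\end{claim}

\begin{proof}
If two free points choose the same anchored line, then by Lemma~\ref{lem:conflict} there is an edge of $\Gamma[A]$ between their vertices. A free point $v$ has at most three vertices in $A$, each of degree less than $\Delta$. So $v$ shares an anchored line with fewer than $3\Delta=3p^2d$ other free points, and it shares only one line with each. If $v$ is not deficient, it therefore chooses at least $(1-4p)pd$ anchored lines that no other free point chooses.
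\end{proof}

We state the outcome in a form that will be used again in Section~4.

\begin{lemma}\label{lem:ext}
Let $\Sigma$ be a non-empty set of extensions of $\chi$, and let $0\le\lambda\le2$ and $b\ge0$. Suppose that for every set $F$ of points, any subset of $\Sigma$ whose members agree outside $F$ has size at most $2^{\lambda|F|+b}$. Then
$$\log|\Sigma|\le b+\frac\lambda d\binom n{d-1}+O(d^{-6/5})\binom{n+1}{d-1}.$$
\end{lemma}

\begin{proof}
Choose $\sigma$ uniformly from $\Sigma$, independently of $\VV$. Writing $H$ for entropy,
$$\log|\Sigma|=H(\sigma\mid\VV)=H(R\mid\VV)+H(\sigma\mid\VV,R).$$
Claim~\ref{cl:record} bounds the first term by $O(p/d)\binom{n+1}{d-1}$.

Given $\VV$ and $R$, there are at most $(\e\Delta)^{3|U|/\Delta}$ pairs $(S,A)$. The extensions that produce the same pair agree outside its set of free points. By the hypothesis and Claim~\ref{cl:F},
$$H(\sigma\mid\VV,R)\le\frac{3\log(\e\Delta)}{\Delta}\,\EE|U|+\lambda\Big(\frac{\EE|\WW|}{(1-4p)pd}+\EE|U_0|\Big)+b .$$
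As $\Delta=p^{-3}$, Claim~\ref{cl:U} shows that the first term on the right is $O(p^2\log d)L/d=O(pL/d)$. Since $\EE|\WW|\le pL$, Claim~\ref{cl:U0} shows that the second is at most $\lambda L/d+O(pL/d)$.
\end{proof}

\subsection{Bounding the number of oriented matroids}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Lemma~\ref{lem:lower}. For the upper bounds put $d=r-1$. To specify an oriented matroid, name a basis, normalise the chirotope to be positive on it, and add the other elements in increasing order. By (O1), each step is an extension of a chirotope of rank $r$ on $k$ elements, where $r\le k<n$.

Lemma~\ref{lem:ext} applies to the set of all extensions with $\lambda=\log3$ and $b=0$. It applies to the uniform extensions of a uniform chirotope with $\lambda=1$ and $b=0$. Moreover,
$$\sum_{k<n}\binom k{d-1}=\binom nd\qquad\text{and}\qquad\sum_{k<n}\binom{k+1}{d-1}\le\binom{n+1}d\le2\binom nd .$$
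So the binary logarithm of the count is at most
$$\log\binom nr+\frac{\lambda+O(d^{-1/5})}{d}\binom nd .$$
The first term is absorbed by the error term, and $\frac1d\binom nd=\frac r{r-1}\cdot\frac1{n-r+1}\binom nr$.
\end{proof}

\subsection{Higher Bruhat orders}
A \emph{signotope} of rank $r$ on $[n]$ is a map $\tau$ from the $r$-subsets of $[n]$ to $\{-1,1\}$ with the following property. For each $Z=\{z_0<\dots<z_r\}$, the sequence $\tau(Z-z_0),\dots,\tau(Z-z_r)$ changes sign at most once. Signotopes are the elements of the higher Bruhat order $B(n,r-1)$ of Manin and Schechtman~\cite{MS}; see~\cite{FW,Ziegler}.

\begin{corollary}
If $r\to\infty$ and $r=o(n)$, then $\log|B(n,r-1)|\sim\frac1n\binom nr$.
\end{corollary}

\begin{proof}
On increasing tuples, the uniform chirotopes of Lemma~\ref{lem:lower} have the sign of $\sin(\pi(s+\sum_ix_i)/n)$ wherever this is non-zero. Along $Z-z_0,\dots,Z-z_r$, the argument of the sine decreases through an interval shorter than $\pi$. So these chirotopes are signotopes, whichever signs were chosen on $\CC$.

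Conversely, let $\tau$ be a signotope and $W$ a set of size $r-2$. For $x<y<z$ outside $W$, if $\tau(W+x+y)=\tau(W+y+z)$, then $\tau(W+x+z)$ has the same value. So there is an injective real function $\phi$ such that $\tau(W+x+y)$ is the sign of $\phi(y)-\phi(x)$ for all $x<y$. Hence the alternating extension of $\tau$ satisfies~\eqref{eq:GP}, and $|B(n,r-1)|\le2u_{n,r}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The rank of a typical oriented matroid}
The corresponding statement for matroids is in~\cite{PP}.

\begin{corollary}
If $c>\sqrt{(\ln2)/2}$, then almost all oriented matroids on $n$ elements have rank between $n/2-c\sqrt n$ and $n/2+c\sqrt n$.
\end{corollary}

\begin{proof}
Let $N=\binom n{\lfloor n/2\rfloor}$. By duality we need only consider $r\le n/2-c\sqrt n$. For $r<n/4$ we have $\log_3o_{n,r}\le\binom nr=o(N/n)$. For the other ranks, Theorem~\ref{thm:main} and Stirling's formula give $\log_3o_{n,r}\le(2\e^{-2c^2}+o(1))N/n$. Since $2\e^{-2c^2}<1$ and $\log_3o_n\ge N/n$, these ranks contribute a vanishing fraction of $o_n$.
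\end{proof}

\section{Below the Hoffman bound}

\subsection{Ordinary vertices}
We now prove Theorem~\ref{thm:ordinary}. Fix an oriented sparse paving matroid of rank $r=(\frac12+o(1))n$ on $E$, with set of non-bases $\CC$. Represent it by an arrangement of pseudospheres~\cite[Chapter 5]{BLSWZ}.

Every set of fewer than $r$ elements is independent. So the pseudospheres of an $(r-1)$-set meet in an antipodal pair of vertices, and those of an $(r-2)$-set meet in a circle. Those of an $(r-3)$-set meet in a $2$-sphere, which we call a \emph{plane}. An $(r-1)$-set is \emph{ordinary} if it lies in no member of $\CC$. After antipodes are identified, each plane carries an arrangement of pseudolines with only double and triple points. The double points come from ordinary sets and the triple points from members of $\CC$. Put
$$T=\binom n{r-1},\qquad\eta=\frac{r|\CC|}T,\qquad\beta=1-\eta .$$
There are $\beta T$ ordinary sets, and we must show that $\eta\le16/17+o(1)$.

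The idea is as follows. If $\eta$ is near $1$, then Euler's formula makes the arrangement look locally like a triangular grid, as in the work of Melchior~\cite{Melchior} and of Green and Tao~\cite{GT}. In high dimension there are too few elements to build such a grid, and each forced repetition of an element creates an ordinary vertex.

For $X\in\CC$, pick one of the two vertices in which its pseudospheres meet, and call it $X$ as well. Reorient the elements so that the circuit $X$ is positive. The other faces at this vertex then correspond to the sign vectors on $X$ that contain both signs. In particular, for distinct $x,y\in X$ there is an edge $[x,y]$ with sign $+$ at $x$, sign $-$ at $y$, and zero on the rest of $X$. It lies on the circle $X-x-y$. Each $2$-face at the vertex lies between two edges $[z,x]$ and $[z,y]$, or between two edges $[x,z]$ and $[y,z]$.

Let $\pi(x,y)$ be the set of elements of $E\setminus X$ that pass through the far end of $[x,y]$. It has one or two elements. It has two exactly when the far end is a non-basis, namely $(X-x-y)\cup\pi(x,y)$.

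For $z\in X$, define two graphs on $E\setminus X$. The edges of $G^+_{X,z}$ are the sets $\pi(z,y)$ of size two, and the edges of $G^-_{X,z}$ are the sets $\pi(x,z)$ of size two. Neither graph has a repeated edge, since that would give two adjacent non-bases. Let $s^\pm_{X,z}$ be the number of non-isolated vertices of $G^\pm_{X,z}$.

\begin{claim}\label{cl:support}
$\displaystyle\sum_{X\in\CC}\sum_{z\in X}(s^+_{X,z}+s^-_{X,z})\ge(2\eta-12\beta-o(1))\,Tr$.
\end{claim}

\begin{proof}
Consider a plane with $t_2$ double points and $t_3$ triple points. Call a face \emph{good} if it is a triangle whose vertices are all triple points. Let a face have $k$ sides and $j$ double points among its vertices. Summed over all faces, $\sum j=4t_2$, and Euler's formula gives $\sum(k-3)=t_2-3$.

A face that is not good has $k-j\le4(k-3)+2j$ corners at triple points. So at most $12t_2$ of the $6t_3$ corners at triple points belong to faces that are not good. Summing over all planes, the number of corners of good faces is at least
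\begin{equation}\label{eq:corners}
6|\CC|\binom r3-12\beta T\binom{r-1}2=(2\eta-12\beta)\,T\binom{r-1}2 .
\end{equation}

Suppose that the corner at $X$ between $[z,x]$ and $[z,y]$ belongs to a good face. Then $\pi(z,x)$ and $\pi(z,y)$ are edges of $G^+_{X,z}$, and both contain the element that carries the third side of the face. The same holds for the other kind of corner and $G^-_{X,z}$. So~\eqref{eq:corners} is at most the total number of pairs of adjacent edges in all the graphs $G^\pm_{X,z}$.

A simple graph with at most $r$ edges and $s$ non-isolated vertices has at most $rs/2+O(r^{5/3})$ pairs of adjacent edges. Indeed, at most $2r^{1/3}$ vertices have degree above $r^{2/3}$. So all but $2r^{2/3}$ edges have an end of degree at most $r^{2/3}$, and each such edge meets at most $s+r^{2/3}$ others. There are $\eta T$ pairs $(X,z)$, so the error terms add up to $o(Tr^2)$. Dividing by $r/2$ proves the claim.
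\end{proof}

Call $(X,z,w)$ a \emph{fold} if $w$ is non-isolated in both $G^+_{X,z}$ and $G^-_{X,z}$.

\begin{claim}\label{cl:folds}
There are at most $4\beta T(r-1)$ folds.
\end{claim}

\begin{proof}
Given a fold, choose $x,y$ with $w\in\pi(x,z)\cap\pi(z,y)$. The edges $[x,z]$ and $[z,x]$ leave $X$ in opposite directions on a circle with at least three antipodal pairs of vertices. Their far ends are thus neither equal nor antipodal, and so $x\ne y$.

Work in the plane $X-x-y-z$. The edges $[x,z]$, $[x,y]$, $[z,y]$ are consecutive around $X$, and they lie on the pseudocircles of $y$, $z$, $x$ respectively. Let $P$ be the arc of the pseudocircle of $w$ that joins the far ends of $[x,z]$ and $[z,y]$ through the two sectors between these edges. This arc is a proper part of a half-circle, and $z$ crosses it.

Let $w'\notin X+w$. It has a non-zero sign at $X$, which it keeps on the interiors of $[x,z]$ and $[z,y]$. So it does not have opposite signs at the two ends of $P$. Two pseudocircles meet in a single antipodal pair and cross there, so $w'$ misses the interior of $P$.

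Consequently the set $Y=X-x-y+w$, which gives the crossing of $z$ with $P$, is ordinary. Moreover, its two neighbouring vertices on the circle $Y-z$ lie on $x$ and on $y$.

There are $\beta T(r-1)$ pairs $(Y,z)$ with $Y$ ordinary and $z\in Y$. Each vertex on the circle $Y-z$ lies on at most two elements outside $Y-z$. So such a pair leaves at most four possibilities for $\{x,y\}$. The set $Y+x+y$ has $r+1$ elements and hence contains at most one member of $\CC$. This determines $X$, and then $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
The two graphs of a pair $(X,z)$ live on the same $n-r$ vertices. So the pair gives at least $s^+_{X,z}+s^-_{X,z}-(n-r)$ folds. There are $\eta T$ pairs, and $n-r=(1+o(1))r$. By Claim~\ref{cl:support}, the number of folds is at least $(\eta-12\beta-o(1))Tr$. Claim~\ref{cl:folds} now gives $\eta\le16\beta+o(1)$, that is, $\eta\le16/17+o(1)$.
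\end{proof}

\subsection{Bounding the number of uniform oriented matroids}
To apply Theorem~\ref{thm:ordinary}, we show that a family of extensions can be close to the largest possible size only if it gives rise to a large orientable stable set.

\begin{lemma}\label{lem:uniform}
Let $\chi$ be a uniform chirotope of rank $d+1$ on $n\ge d+2$ elements, and let $F$ be a set of points. A family of uniform extensions that agree outside $F$ has at most $2^{0.88|F|+0.12a_{n,d}}$ members.
\end{lemma}

\begin{proof}
The points are the $d$-sets, and two points lie on a common line exactly when they are adjacent in $J(n,d)$. Every line has at least three points. Consider the sets $F\cap\{u,v,w\}$ of size at least two, where $u,v,w$ are distinct points on a line. Take a maximal family of pairwise disjoint such sets, and let $\mu$ be its size.

On each of these $\mu$ sets, condition~\eqref{eq:triple} forbids at least a quarter of the sign patterns. So the number $M$ of extensions in the family satisfies
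\begin{equation}\label{eq:M1}
\log M\le|F|-\mu\log(4/3).
\end{equation}

Let $F'$ consist of the points of $F$ outside the $\mu$ sets. By maximality, $F'$ is stable. Fix the signs on $F\setminus F'$, in one of at most $2^{3\mu}$ ways. Let $F''\subseteq F'$ be the set of points on which the extensions with these signs do not all agree.

Suppose that $v\in F''$ and that $u,v,w$ are distinct points on a line. Then $u,w\notin F'$, so their signs are fixed, and both signs of $v$ satisfy~\eqref{eq:triple}. Hence $\epsilon_u\sigma(u)=-\epsilon_w\sigma(w)\ne0$. We may therefore replace the signs on $F''$ by zeros without violating any condition~\eqref{eq:triple}.

By the theorem of Las Vergnas, the result is an extension. By (O1), it is a chirotope of rank $d$ on $n$ elements, and its set of non-bases is the stable set $F''$. So $|F''|\le a_{n,d}$, and
\begin{equation}\label{eq:M2}
\log M\le3\mu+a_{n,d}.
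\end{equation}
Add $0.88$ times~\eqref{eq:M1} to $0.12$ times~\eqref{eq:M2}, and use $0.88\log(4/3)>0.36$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
The lower bounds are Lemma~\ref{lem:lower} with $r=\lfloor n/2\rfloor$. For the upper bounds, duality lets us assume $r\le n/2$, and the sum over $r$ adds only $O(\log n)$ to the logarithm. If $r<n/2-n^{2/3}$, then $\log_3o_{n,r}\le\binom nr=o(N/n)$. For the other ranks, Theorem~\ref{thm:main} gives the bound on $o_n$.

It remains to bound $u_{n,r}$ for $n/2-n^{2/3}\le r\le n/2$. Put $d=r-1$ and $k_0=n-\lceil n^{2/3}\rceil$. The restriction of a uniform chirotope to $[k_0]$ takes at most $2^{k_0}=o(N/n)$ bits. For $k_0\le k<n$ we have $d=(\frac12+o(1))k$, so Theorem~\ref{thm:ordinary} gives
$$a_{k,d}\le\Big(\frac{16}{17}+o(1)\Big)\frac1d\binom k{d-1}.$$
By Lemma~\ref{lem:uniform}, we may apply Lemma~\ref{lem:ext} with $\lambda=0.88$ and $b=0.12a_{k,d}$. Note that $0.88+0.12\cdot\frac{16}{17}<0.993$. Summing over $k$ as in the proof of Theorem~\ref{thm:main}, we find
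$$\log u_{n,r}\le(0.993+o(1))\frac1d\binom nd+o(N/n)\le(1.986+o(1))\frac Nn.\qedhere$$
\end{proof}

\section{Some remaining problems}

\subsection{Linear rank}
We conjecture that the lower bound in Theorem~\ref{thm:main} is asymptotically tight whenever $r$ and $n-r$ both tend to infinity. This would give
$$\log_2u_n\sim\log_3o_n\sim\frac1n\binom n{\lfloor n/2\rfloor}.$$
A necessary step is to replace $16/17$ by $1/2$ in Theorem~\ref{thm:ordinary}. For real point sets, the corresponding extremal problem was solved by Lin and Swanepoel~\cite{LS} when the number of points is sufficiently large in terms of the dimension. We have not tried to optimise the constants $16/17$ and $1.99$.

\subsection{Small rank}
We see no reason to expect the error term $O(r^{-1/5})$ to be sharp. It would be interesting to find the true rate at which $r!\,n^{1-r}\log u_{n,r}$, for large $n$, approaches $1$ as $r$ grows. For $r=3$ this quantity exceeds $1.6$~\cite{CDFS}.

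\subsection{Unoriented matroids}
Orientation is essential to both halves of this paper. Fact (O4) fails for matroids, since a matroid of rank $3$ on $m$ elements can require order $m^2\log m$ bits. Theorem~\ref{thm:ordinary} rests on Euler's formula, for which we know no unoriented substitute. An unoriented version of that theorem would in particular rule out Steiner systems $S(r-1,r,2r)$ for all large $r$.

\end{document}
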